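\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\hdim{\dim_{\mathrm H}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\fg{\mathfrak g}
\newcommand\cG{\mathcal G}
\newcommand\cT{\mathcal T}

\begin{document}

\title[Set approximated by unipotent orbits]{Hausdorff dimension of the set approximated by unipotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a lattice in a connected Lie group $G$, let $u\in G$ be $\Ad$-unipotent, and let $x\in G/\Gamma$. For a monotone function $\varphi$ tending to zero, let $E_\varphi(x)$ be the set of points $y$ with $d(u^nx,y)<\varphi(n)$ for infinitely many $n$. We prove a formula for the Hausdorff dimension of $E_\varphi(x)$, valid up to dimension one, with no arithmetic or Diophantine assumption. In particular, for every infinite unipotent orbit and $\varphi(n)=n^{-\tau}$, $\tau\ge1$, the dimension is $1/\tau$. This range of $\tau$ is best possible. For the circle these are the theorems of Kim--Rams--Wang and of Bugeaud and Schmeling--Troubetzkoy. The main step is a non-concentration estimate for unipotent orbits with the optimal exponent.
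\end{abstract}

\keywords{Inhomogeneous Diophantine approximation; Shrinking targets; Unipotent dynamics; Hausdorff dimension.}
\subjclass[2020]{Primary 37A17, Secondary 11K55, 28A80}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group, $\Gamma$ a lattice in $G$ and $X=G/\Gamma$. Fix a right-invariant Riemannian metric on $G$, write $|g|$ for the distance from $g$ to the identity, and give $X$ the metric $d(y,z)=\min\{|g|:gy=z\}$. Let $u\in G$ be an element for which $\Ad(u)$ is unipotent, and put $x_n=u^nx$ for $x\in X$. Rotations of the circle, translations of tori and nilmanifolds, skew shifts and horocycle maps all arise in this way.

Ratner \cite{Ra,Ra2} extended Weyl's uniform distribution theorem to all of these systems. For every $x$ there is a closed subgroup $H\ni u$ such that $Hx$ is closed, carries an $H$-invariant probability measure $\mu$, and
\begin{equation}\label{ratner}
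\frac1N\sum_{n=1}^N\delta_{x_n}\longrightarrow\mu\quad\text{weakly}.
\end{equation}
To study the orbit at small scales, take a positive non-increasing function $\varphi$ tending to zero and consider
$$E_\varphi(x)=\{y\in X: d(x_n,y)<\varphi(n)\ \text{ for infinitely many } n\in\mathbb N\}.$$
We write $E_\tau(x)$ when $\varphi(n)=n^{-\tau}$.

For an irrational rotation of the circle, Bugeaud \cite{Bu} and Schmeling and Troubetzkoy \cite{ST} proved that
\begin{equation}\label{BST}
\hdim E_\tau(x)=\frac1\tau\qquad(\tau\ge1).
\end{equation}
For general $\varphi$ the answer depends on the rotation number, as Fan and Wu \cite{FW} observed. Liao and Rams \cite{LR} found sharp bounds, and Kim, Rams and Wang \cite{KRW} found the exact value in terms of the continued fraction expansion. Translations of higher-dimensional tori were studied by Bugeaud and Chevallier \cite{BC} and Laurent \cite{La}, whose results give \eqref{BST} for minimal translations, and recently by Kim and Neckrasov \cite{KN}.

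All of these maps are isometries. For unipotent actions on semisimple quotients, shrinking target theorems such as those of Kelmer and Yu \cite{KY} fix the target and treat almost every orbit. We know of no earlier result on the dimension of $E_\varphi(x)$ that covers every orbit of such an action.

Our main theorem applies to every $G$, $\Gamma$, $u$ and $x$. For an integer $T\ge0$ put
$$|g|_T=\max_{t\in\Z,\ |t|\le T}|u^tgu^{-t}|,\qquad d_T(y,z)=\min\{|g|_T:gy=z\},$$
and let
$$\|q\|_N=d_N(x,u^qx).$$
This measures how far $q$ is from being a period of the orbit up to time $N$. For the rotation by $\theta$ it equals $\|q\theta\|$, the distance from $q\theta$ to $\Z$.

\begin{theorem}\label{thm}
For $s>0$ let
$$\Phi_s(N)=\min_{q\ge1}\ q\Big(\varphi(N)+\Big\lfloor\frac Nq\Big\rfloor\|q\|_N\Big)^s,$$
and let $D_\varphi(x)=\inf\{s>0:\lim_{N\to\infty}\Phi_s(N)=0\}$. Then
$$\min\{1,D_\varphi(x)\}\le\hdim E_\varphi(x)\le D_\varphi(x).$$
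\end{theorem}

Thus $\hdim E_\varphi(x)=D_\varphi(x)$ whenever the left side is less than $1$ or the right side is at most $1$. The latter holds for every $\varphi(n)=O(1/n)$, as one sees by taking $q=N+1$. On the circle the theorem determines the dimension for every $\varphi$, so it gives a new form and a new proof of the result of \cite{KRW}. For power functions the answer does not depend on the system.

\begin{corollary}\label{cor:power}
If the orbit of $x$ is infinite, then $\hdim E_\tau(x)=1/\tau$ for every $\tau\ge1$.
\end{corollary}

This fails for each $\tau<1$, even for some dense orbits on the $2$-torus (Example~\ref{ex1}). We do not determine the dimension when it exceeds $1$.

The lower bound in Theorem~\ref{thm} comes from the following estimate. It says that, in any dimension below one, near periodicity is the only way for a unipotent orbit to concentrate.

\begin{theorem}\label{thm:nc}
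Let $K\subset X$ be compact, $0<s<\sigma<1$ and $b>0$. There are $\eta,r_0>0$ with the following property. Suppose that $x\in X$, $N\ge1$ and $0<r\le r_0$ satisfy
\begin{equation}\label{H}
q\Big(r+\Big\lfloor\frac Nq\Big\rfloor\|q\|_N\Big)^\sigma\ge b\quad\text{for all }q\ge1.
\end{equation}
Then one can delete at most $r^\eta N$ elements of $\{1\le n\le N:x_n\in K\}$ so that each ball of radius $r$ contains $x_n$ for at most $r^sN$ of the remaining $n$.
\end{theorem}

Section~\ref{sec:MTP} compares Theorem~\ref{thm} with the mass transference principle and contains two examples. Both theorems are proved in Section~\ref{sec:proof}. In Section~\ref{sec:bounds} we derive Corollary~\ref{cor:power}, extend the bound of Liao and Rams, and treat compact quotients of semisimple groups.

Besides \eqref{ratner}, we rely on Zahl's Kakeya-type estimate for plane curves. The following is the polynomial case of \cite[Theorem 1.11]{Za}.

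\begin{proposition}[\cite{Za}]\label{prop:Z}
Let $\mathcal F$ be a bounded set of real polynomials of degree at most $\kappa$ on $[0,1]$, where $\kappa\ge1$. Let $p=1+1/\kappa$ and $\varepsilon>0$. For all sufficiently small $\delta>0$ the following holds. If $F\subset\mathcal F$ has at most $\rho/\delta$ elements in each ball of $C^\kappa([0,1])$ of radius $\rho\ge\delta$, then
$$\Big\|\sum_{f\in F}\chi_{f^\delta}\Big\|_{L^p(\R^2)}\le\delta^{-\varepsilon}(\delta\,\#F)^{1/p},$$
where $f^\delta$ is the $\delta$-neighborhood of the graph of $f$.
\end{proposition}

The use of such incidence and projection estimates in unipotent dynamics is due to Lindenstrauss and Mohammadi \cite{LM}; see also \cite{LMWY,GGW}. There they raise a small initial dimension, at the price of lengthening the orbit. Here the orbit segment is fixed, and the estimate carries a dimension bound from the metric $d_T$ to the metric $d$ with an arbitrarily small loss.

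\section{Mass transference principle}\label{sec:MTP}

Let $h$ be the dimension of the orbit closure. If $\mu(E_\gamma(x))=1$ for some $\gamma>0$, then the mass transference principle of Beresnevich and Velani \cite{BV} yields
$$\hdim E_\tau(x)\ge h\gamma/\tau\qquad(\tau\ge\gamma).$$
To reach Corollary~\ref{cor:power} in this way one would need $\gamma$ arbitrarily close to $1/h$, that is, the orbit would have to fill its closure at the optimal speed. The following construction, of a standard kind (compare \cite{BC}), shows that there may be no admissible $\gamma$ at all.

\begin{example}\label{ex1}
Let $Q_j=2^{j!}$ for $j\ge1$, and let $\theta_i=\sum_{j\equiv i\,(2)}Q_j^{-1}$ for $i=0,1$. The numbers $1,\theta_0,\theta_1$ are rationally independent, so the orbit $x_n=(n\theta_0,n\theta_1)$ is dense in $\R^2/\Z^2$. If $Q_{j+1}^{1/2}\le n<Q_{j+2}^{1/2}$ and $j\equiv i\pmod 2$, then $n\theta_i$ is within $2Q_{j+2}^{-1/2}$ of $Q_j^{-1}\Z$. Hence, for $0<\tau\le1$, the balls $B(x_n,n^{-\tau})$ with $n$ in this range lie in $Q_j$ strips of width $w_j=6Q_j^{-(j+1)\tau/2}$. Since $\sum_jQ_jw_j^{s-1}<\infty$ for $s>1$, we have $\hdim E_\tau(0)\le1$. By Corollary~\ref{cor:power},
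$$\hdim E_\tau(0)=\min\{1,1/\tau\}\quad\text{for all }\tau>0.$$
\end{example}

Nor can one compute the dimension by passing to a rotation factor.

\begin{example}\label{ex2}
Let $G=\R^2\rtimes\R$, where $t\cdot(y_1,y_2)=(y_1,y_2+ty_1)$, and let $\Gamma=\Z^2\rtimes\Z$. The element $u=((\theta,0),1)$ acts on the torus $\R^2\Gamma/\Gamma$ as the skew shift $(y_1,y_2)\mapsto(y_1+\theta,y_2+y_1)$. For $x$ in this torus, $\|q\|_N\gg\min\{1,N\|q\theta\|\}$.

As in the example of \cite{KRW}, let $\theta$ have partial quotients $a_{j+1}=q_j^2$, where $q_j$ are the denominators of its convergents, and let $\varphi(n)=1/(2q_j^3)$ for $q_{j-1}^2<n\le q_j^2$. For the rotation by $\theta$ the dimension is $1/2$. For the skew shift take $N=q_j^2$. If $q\le N$, then $\|q\theta\|\gg q_j^{-3}$, so $\lfloor N/q\rfloor\|q\|_N\gg q_j/q$. If $q>N$, then $q\varphi(N)^{2/3}\gg1$. Thus $\Phi_{2/3}(N)\gg1$. On the other hand $\Phi_s(n)\le(n+1)\varphi(n)^s\to0$ for $s>2/3$. Therefore $\hdim E_\varphi(x)=2/3$.
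\end{example}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of the upper bound]
Suppose that $\Phi_s(N)\to0$, and let $\varepsilon>0$. For each large $n$ there is $q$ with
$$\varphi(n)+\lfloor n/q\rfloor\|q\|_n\le\varepsilon q^{-1/s}.$$
Let $a\in[0,q)$ be the residue of $n$ modulo $q$. Since $d(x_m,x_{m+q})\le\|q\|_n$ for $0\le m\le n$, we have $d(x_a,x_n)\le\lfloor n/q\rfloor\|q\|_n$. Hence
$$E_\varphi(x)\subset\bigcup_{a\ge0}B\big(x_a,\varepsilon(a+1)^{-1/s}\big).$$
For $t>s$ the sum of the $t$-th powers of the radii is $O(\varepsilon^t)$. So $\hdim E_\varphi(x)\le s$.
\end{proof}

We turn to Theorem~\ref{thm:nc}, and first describe the plan. For times much shorter than $T$, the map $u$ is locally almost an isometry of $d_T$. Close returns in $d_T$ therefore behave like those of a rotation, and this gives the theorem with $d_T$ in place of $d$ (Lemma~\ref{lem:bowen}). A ball of $d$ can be far larger than a ball of $d_T$, because pieces of the orbit can come close for a short time only. In local coordinates these pieces are graphs of polynomials. Proposition~\ref{prop:Z} shows that at most times such encounters add very little (Lemma~\ref{lem:step}).

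\subsection*{Notation}
Let $\fg$ be the Lie algebra of $G$, with the norm given by the metric, and let $k=\dim G$. Put $A=\Ad(u)$ and $A^t=\exp(t\log A)$ for real $t$. For $v\in\fg$, the map $t\mapsto A^tv$ is a polynomial of degree at most $k$. Let
$$|v|_T=\max_{t\in\Z,\ |t|\le T}|A^tv|.$$
Allowing real $t$ changes this norm by a bounded factor.

Fix $\iota>0$. A point $y$ is \emph{$T$-thick} if no $g\ne e$ with $|g|_T\le\iota$ fixes $y$. Given a compact set $K$, we choose $\iota$ so that every point of $K$ is $0$-thick, and hence $T$-thick for all $T$.

Implied constants may depend on $G$, $u$, the metric, $\iota$, $b$ and the fixed exponents. They never depend on $x$, $N$, $T$ or $r$. A quantity is \emph{small} if it is below a suitable constant of this kind. For integers $T\ge1$ we use the following facts.

\begin{enumerate}
\item[(a)] For $T'\ge T$ and $|a|\le T$,
$$|v|_{T'}\ll(T'/T)^k|v|_T,\qquad |A^av-v|_T\ll\frac{|a|}T|v|_T.$$
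\item[(b)] Always $|\exp v|_T\le|v|_T$. If $|g|_T$ is small, then $g=\exp v$ with $|v|_T=(1+O(|g|_T))|g|_T$.
\item[(c)] If $S=\sum_i|v_i|_T$ is small, then $\exp(v_l)\cdots\exp(v_1)=\exp w$ with $|w-\sum_iv_i|_T\ll S^2$, uniformly in $l$.
\item[(d)] If $|v|_T$ and $|w|_T$ are small, then $|\exp(v)\exp(-w)|_T\asymp|v-w|_T$. This also holds for $T=0$.
\item[(e)] If $y$ is $T$-thick, then for each $z$ at most one $g$ with $|g|_T\le\iota/2$ satisfies $gy=z$, and for this $g$ we have $d_T(y,z)=|g|_T$. If $u^ty$ is $T$-thick, then $y$ is $(T+|t|)$-thick.
\end{enumerate}

Fact (a) holds for all polynomials of bounded degree. For the second part of (b), each $u^tgu^{-t}$ with $|t|\le T$ has a small logarithm $v_t$, and $v_{t+1}=Av_t$ because $\exp$ is injective near $0$. Facts (c) and (d) follow by applying, at each time $t$, the Baker--Campbell--Hausdorff formula and the bi-Lipschitz property of $\exp$ near $0$. Fact (e) follows from the definition, since $|gg'|_T\le|g|_T+|g'|_T$ and $|g^{-1}|_T=|g|_T$. These two relations also show that $d_T$ is a metric.

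\subsection*{Close returns in the metric $d_T$}
The next lemma takes the place of continued fractions. Its proof uses the walk familiar from the periodicity theorem of Fine and Wilf \cite{FiW}.

\begin{lemma}\label{lem:FW}
There is $c\in(0,1/2)$ with the following property. Let $y$ be $T$-thick and $1\le p,q\le cT$. If $q\,d_T(y,u^py)\le c$ and $p\,d_T(y,u^qy)\le c$, then
$$q\,d_T(y,u^py)\le\tfrac32\,p\,d_T(y,u^qy).$$
\end{lemma}

\begin{proof}
Using (b), write $u^py=\exp(v)y$ and $u^qy=\exp(w)y$ with elements that realize the two distances. Then $S=q|v|_T+p|w|_T\ll c$, and
$$u^{a+p}y=\exp(A^av)\,u^ay,\qquad u^{a-q}y=\exp(-A^{a-q}w)\,u^ay.$$
Start at $a=0$, and move from $a$ to $a+p$ if $a<q$ and to $a-q$ otherwise. This is addition of $p$ modulo $p+q$. It stays in $[0,p+q)$, and it is at $0$ again after $q$ moves of the first kind and $p$ of the second.

The product of the corresponding exponentials fixes $y$ and has norm $|\cdot|_T\ll c$. As $y$ is thick, the product is $e$. By (c) and (a), $|qv-pw|_T\ll S^2+cS\ll cS$. Hence $q|v|_T\le(1+O(c))\,p|w|_T$, and (b) finishes the proof.
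\end{proof}

Let $\cT_T$ be the set of $1\le n\le N$ for which $x_n$ is $T$-thick. The selection of intervals in the next proof follows the linearization method of Dani and Margulis \cite{DM}.

\begin{lemma}\label{lem:bowen}
Let $0<s<\sigma<1$ and $\eta=\min\{s,(\sigma-s)/k\}$. Suppose that $r$ is small, that \eqref{H} holds, and that $c^{-1}r^{-s}\le T\le N$. Then there is $\cG\subset\cT_T$ with $\#(\cT_T\setminus\cG)\ll r^\eta N$ and
$$\#\{n\in\cG:d_T(x_n,z)\le r\}\ll r^sN\quad\text{for all }z\in X.$$
\end{lemma}

\begin{proof}
Put $L=r^{-s}$. Call $n\in\cT_T$ \emph{recurrent} if $d_T(x_n,x_{n+q})\le2r$ for some $1\le q\le L$. Two non-recurrent indices whose points lie in one $d_T$-ball of radius $r$ differ by more than $L$. So such indices contribute at most $N/L+1\ll r^sN$ to each ball.

Fix a recurrent $n$, and take the least such $q$. Write $x_{n+q}=\exp(v)x_n$ with $|v|_T\ll r$. Let $c_1>0$ be a small constant, and let $M$ be the largest integer not exceeding $N$ with $M|v|_{M+T}\le c_1$. Put
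$$J=[n-M,n+M],\qquad V=|v|_{M+T},\qquad v_m=A^{m-n}v.$$
Then $x_{m+q}=\exp(v_m)x_m$ for all $m\in\Z$, and $V=\max_{m\in J\cap\Z}|v_m|_T$. By (a), and since $rL\to0$ as $r\to0$, we have $M\ge L$. By (a) and maximality,
\begin{equation}\label{max}
M=N\quad\text{or}\quad V\gg c_1/M.
\end{equation}

\smallskip
Claim 1: If $m,m'\in J$ and $d_T(x_m,x_{m'})\le2r$, then $q$ divides $m'-m$.
\smallskip

Otherwise, after exchanging $m$ and $m'$ if needed, $m'-m\equiv p\pmod q$ with $1\le p\le q/2$. Take $m_0\in(n-q,n]$ congruent to $m$ modulo $q$. Moving inside $J$ in steps of $q$, we get
$$d_T(x_{m_0},x_{m_0+p})\le2r+4MV/q\le5c_1/q.$$
Since $0\le n-m_0\le T$, facts (a) and (b) give $d_T(x_n,x_{n+p})\ll c_1/q$, with a constant independent of $c_1$. If $c_1$ is small, Lemma~\ref{lem:FW} applies and gives
$$d_T(x_n,x_{n+p})\le\frac{3p}{2q}\cdot2r<2r.$$
This contradicts the minimality of $q$ and proves Claim 1.

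\smallskip
Call an integer $m\in J$ \emph{slow} if $|v_m|_T<r^{\sigma-s}V$. There are an integer $|t|\le T$ and a functional $\lambda$ of norm one such that the polynomial $m\mapsto\lambda(A^tv_m)$ takes the value $V$ on $J$. Its absolute value is at most $|v_m|_T$. By the Remez inequality, the number of slow integers is
\begin{equation}\label{slow}
\ll r^{(\sigma-s)/k}M+1\ll r^\eta M.
\end{equation}

\smallskip
Claim 2: For each $z$, the number $\nu$ of non-slow $m\in J\cap\cT_T$ with $d_T(x_m,z)\le r$ is $O(r^sM)$.
\smallskip

By Claim 1 these $m$ lie in one class modulo $q$, so $\nu\ll M/q$. We show that, if $V>0$, also
\begin{equation}\label{speed}
\nu\ll1+r^{1+s-\sigma}/V.
\end{equation}
Let $\lambda_i(w)$ run over the coordinates of the vectors $\pm A^{jT/k}w$, $0\le j\le k$, in an orthonormal basis. These are $O(1)$ linear functionals, and $\max_i\lambda_i(w)\asymp|w|_T$ by Lagrange interpolation. Each $\lambda_i(v_m)$ is a polynomial in $m$ of degree at most $k$. So $J$ splits into $O(1)$ intervals, on each of which a single $\lambda_i$ attains this maximum at $w=v_m$ for all $m$.

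In one such interval let $m$ and $m+lq$ be the first and last of the integers being counted. Put $S=\sum_{0\le a<l}|v_{m+aq}|_T\le2c_1$. Applying $\lambda_i$, we see that $|\sum_av_{m+aq}|_T\asymp S$. If $c_1$ is small, then (b), (c) and (e) give
$$S\asymp d_T(x_m,x_{m+lq})\le2r.$$
Each counted integer of the interval except the last contributes at least $r^{\sigma-s}V$ to $S$. This proves \eqref{speed}. From now on $c_1$ is fixed.

If $M<N$, then \eqref{max} and \eqref{speed} give $\nu\ll1+r^{1+s-\sigma}M\ll r^sM$. If $M=N$, then
$$\|q\|_N\le|v_0|_N\le|v|_{2N}\ll V.$$
With $\Omega=NV/q$, hypothesis \eqref{H} gives $1/q\ll(r+\Omega)^\sigma$. Combining the two bounds for $\nu$, we obtain
$$\nu\ll1+r^{s-\sigma}\,\frac Nq\,\frac r{r+\Omega}\ll1+r^{1+s-\sigma}(r+\Omega)^{\sigma-1}N\ll r^sN.$$
This proves Claim 2.

\smallskip
The intervals $J$ cover the recurrent indices and lie in $[-N,2N]$. Choose a subfamily with the same union in which no point is covered more than twice. Its total length is $O(N)$. Let $\cG$ be obtained from $\cT_T$ by removing the slow integers of the chosen intervals. Summing \eqref{slow} and Claim 2 over these intervals proves the lemma.
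\end{proof}

\subsection*{From $d_T$ to $d$}
We first restate Proposition~\ref{prop:Z} for vector-valued polynomials, with repetitions allowed. For a polynomial $f:\R\to\fg$ let $\|f\|_\infty=\max_{|\xi|\le1}|f(\xi)|$.

\begin{lemma}\label{lem:proj}
For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for small $\delta$. Let $(f_n)_{n\in I}$ be a finite family of $\fg$-valued polynomials of degree at most $k$ with $\|f_n\|_\infty\le1$. Suppose that each $\|\cdot\|_\infty$-ball of radius $\rho\ge\delta$ contains $f_n$ for at most $B\rho$ indices $n$. Then the sets
$$W_n=\big\{\xi\in[0,1]:\#\{m:|f_m(\xi)-f_n(\xi)|\le\delta\}>B\delta^{1-\varepsilon}\big\}$$
satisfy $\sum_n\mathrm{Leb}(W_n)\le\delta^\eta\,\#I$.
\end{lemma}

\begin{proof}
If $f$ has orthonormal coordinates $f^0,\dots,f^{k-1}$, put
$$\tilde f(\xi)=\frac1k\sum_{i=0}^{k-1}\xi^{(k+1)i}f^i(\xi).$$
This is an injective linear map into the real polynomials of degree at most $\kappa=k(k+1)$, and $|\tilde f|\le|f|$ on $[0,1]$. So a $C^\kappa$-ball of radius $\rho\ge\delta$ contains $\tilde f_n$ for $O(B\rho)$ indices. We may assume $I\ne\emptyset$, so that $B\delta\ge1$.

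List the $\tilde f_n$ so that those whose coefficient vectors lie in any given dyadic cube are consecutive, and distribute them cyclically among $\lceil CB\delta\rceil$ classes. If $C$ is a large constant, then each class has at most $\rho/(4\delta)+O(1)$ members in each ball of radius $\rho\ge\delta$. Split each class into $O(1)$ subclasses that are $C'\delta$-separated, with $C'$ large. We obtain $O(B\delta)$ sets, each satisfying the hypothesis of Proposition~\ref{prop:Z} at scale $2\delta$.

Let $\chi_n$ be the indicator of the $2\delta$-neighborhood of the graph of $\tilde f_n$, and let $\psi=\sum_n\chi_n$. Proposition~\ref{prop:Z}, the triangle inequality and H\"older's inequality give
$$\sum_n\int\chi_n\psi^{1/\kappa}=\int\psi^{1+1/\kappa}\ll\delta^{-\varepsilon/(2\kappa)}(B\delta)^{1/\kappa}\,\delta\,\#I.$$
If $\xi\in W_n$ and $|y-\tilde f_n(\xi)|<\delta$, then $\psi(\xi,y)>B\delta^{1-\varepsilon}$. So the left side is at least $\delta(B\delta^{1-\varepsilon})^{1/\kappa}\sum_n\mathrm{Leb}(W_n)$. The lemma follows with $\eta=\varepsilon/(3\kappa)$.
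\end{proof}

With $r$ fixed, say that $\cG$ is \emph{$(T,B)$-spread} if $\cG\subset\cT_T$ and
$$\#\{n\in\cG:d_T(x_n,z)\le\rho\}\le B\rho\quad\text{for all }z\in X\text{ and }\rho\ge r.$$
If $B\ge r^{s-1}N$, this inequality is automatic for $\rho\ge r^{1-s}$. Up to a factor $2$ in $B$, it is then enough to check it for the $O(\log(1/r))$ radii in
$$\mathcal R=\{2^ir:\ i\ge0,\ 2^ir\le2r^{1-s}\}.$$

\begin{lemma}\label{lem:step}
Let $0<s<1$, and let $\varepsilon,\eta$ be as in Lemma~\ref{lem:proj}. Let $T=\Lambda T'$, where $T'\ge1$ and $\Lambda\ge2$ are integers and both $1/\Lambda$ and $\Lambda^kr^{1-s}$ are small. If $\cG$ is $(T,B)$-spread with $B\ge r^{s-1}N$, then there is a $(T',B')$-spread set $\cG'$ with $B\le B'\ll\Lambda^{k\varepsilon}B$ and
$$\#(\cT_{T'}\setminus\cG')\le\#(\cT_T\setminus\cG)+T+O\big(\Lambda^{-k\eta}N\log(1/r)\big).$$
\end{lemma}

\begin{proof}
Fix $\rho\in\mathcal R$. For an integer $0\le t\le T/2$, call $m,n\in\cG$ \emph{$t$-neighbors} if $d_{T'}(x_{m+t},x_{n+t})\le2\rho$. In that case (b) and (a) give
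\begin{equation}\label{nb}
x_m=\exp(w)x_n,\qquad|A^tw|_{T'}\ll\rho,\qquad|w|_T\le R,
\end{equation}
where $R=C\Lambda^k\rho$ for a suitable constant $C$. By assumption $R$ is small.

Let $Z$ be a maximal $R$-separated subset of $\{x_n:n\in\cG\}$ for the metric $d_T$. For $z\in Z$ put $I_z=\{n\in\cG:d_T(x_n,z)\le2R\}$. By \eqref{nb}, each $n\in\cG$ lies in some $I_z$ together with all of its $t$-neighbors, for all $t$. Also each $n$ lies in only $O(1)$ of the sets $I_z$. Indeed, the relevant $z$ have the form $\exp(w)x_n$ with $|w|_T\ll R$, and by (d) these vectors $w$ are $\gg R$ apart in the $k$-dimensional normed space $(\fg,|\cdot|_T)$.

Fix $z\in Z$. For $n\in I_z$ write $x_n=\exp(w_n)z$ with $|w_n|_T\ll R$, and set
$$f_n(\xi)=\frac{A^{T\xi}w_n}{C'R},$$
with $C'$ so large that $\|f_n\|_\infty\le1$. By (d), $d_T(x_m,x_n)\ll R\|f_m-f_n\|_\infty$.

If $m,n\in I_z$ are $t$-neighbors, then by (e) the element $\exp(w)$ in \eqref{nb} equals $\exp(w_m)\exp(-w_n)$. Conjugating by $u^t$ and using (d), we get $|A^t(w_m-w_n)|\ll\rho$. The same bound holds at all real times in $[t,t+1]$. Thus, for a suitable $\delta\asymp\rho/R\asymp\Lambda^{-k}$,
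$$|f_m(\xi)-f_n(\xi)|\le\delta\quad\text{for }\xi\in[t/T,(t+1)/T]\subset[0,1].$$
Since $\cG$ is spread and $R\delta\gg r$, a ball of radius $\rho'\ge\delta$ contains $f_n$ for $O(BR\rho')$ indices. So Lemma~\ref{lem:proj} applies with $O(BR)$ in place of $B$, and its threshold is $O(BR\delta^{1-\varepsilon})\le C''\Lambda^{k\varepsilon}B\rho$.

Call $(n,t)$ \emph{bad} if $n$ has more than $C''\Lambda^{k\varepsilon}B\rho$ $t$-neighbors. A bad pair places the interval $[t/T,(t+1)/T]$ in the set $W_n$ for some $z$. Hence the number of bad pairs is at most
$$T\delta^\eta\sum_z\#I_z\ll T\Lambda^{-k\eta}N.$$
Sum over $\rho\in\mathcal R$ and average over $t$. We find one $t$ such that only $O(\Lambda^{-k\eta}N\log(1/r))$ indices $n$ make $(n,t)$ bad for some $\rho$. Let $\cG_0$ consist of the other elements of $\cG$, and put $\cG'=(\cG_0+t)\cap\cT_{T'}$.

Elements of $\cG'$ whose points lie in one $d_{T'}$-ball of radius $\rho$ come from mutual $t$-neighbors. So $\cG'$ is spread as required. Finally, if $n\in\cT_{T'}$ and $n>t$, then $n-t\in\cT_T$ by (e), because $T'+t\le T$. This gives the bound for $\#(\cT_{T'}\setminus\cG')$.
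\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Write $s_0$ for the exponent $s$ of the statement. Choose $s_0<s<\gamma<\sigma$, an integer $j$ with $k\gamma/j<1-s$, and $\varepsilon>0$ with $k\varepsilon<s-s_0$. Put
$$\Lambda=\lceil r^{-\gamma/j}\rceil,\qquad T=\Lambda^j\asymp r^{-\gamma}.$$
Taking $q=N+1$ in \eqref{H} gives $N\gg r^{-\sigma}$, so $T\ll r^{\sigma-\gamma}N$.

Hypothesis \eqref{H} remains true when $r$ is increased. For small $r$ we may therefore apply Lemma~\ref{lem:bowen} at each radius $\rho\in\mathcal R$, with this $T$. Intersect the resulting sets. Since $\rho^s\le r^{s-1}\rho$, we obtain a $(T,B)$-spread set with $r^{s-1}N\le B\ll r^{s-1}N$.

As $\Lambda^kr^{1-s}\to0$ when $r\to0$, we can apply Lemma~\ref{lem:step} $j$ times. This yields a $(1,B')$-spread set $\cG$ with
$$B'\ll\Lambda^{jk\varepsilon}B\ll r^{s-1-k\varepsilon}N.$$
The number of indices lost at the start, and at each of the $j$ steps, is at most $N$ times a fixed positive power of $r$. So $\#(\cT_1\setminus\cG)\le r^\eta N$ for some $\eta>0$.

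The set $\cT_1$ contains every $1\le n\le N$ with $x_n\in K$. A $d$-ball of radius $r$ lies in a $d_1$-ball of radius $O(r)$. Hence it contains $x_n$ for $O(r^{s-k\varepsilon}N)$ indices $n\in\cG$, and this is at most $r^{s_0}N$ for small $r$.
\end{proof}

The last step is a nested ball construction of the type used for sets with large intersections \cite{Fa}.

\begin{proof}[Proof of the lower bound]
If the orbit is finite, then $D_\varphi(x)=0$. So assume it is infinite. Then the measure $\mu$ in \eqref{ratner} is a smooth positive measure on the closed submanifold $Hx$, of dimension $h\ge1$. Let $K=\bar B(x,3)$. For $0<\rho\le2$ we have
\begin{equation}\label{reg}
\mu(B(z,\rho))\ll\rho^h\quad(z\in K),\qquad\mu(B(z,\rho))\gg\rho^h\quad(z\in K\cap Hx).
\end{equation}
In this proof constants may depend on $x$.

Take $0<t'<t<s<\sigma<\min\{1,D_\varphi(x)\}$. There are $b>0$ and an infinite set $\mathcal N$ such that $\Phi_\sigma(N)\ge b$ for $N\in\mathcal N$. For these $N$, \eqref{H} holds for all $r\ge\varphi(N)$. Call a closed ball \emph{admissible} if it is centered at a point of the orbit, has radius at most $1$ and lies in $\bar B(x,1)$.

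\smallskip
Claim: There is $C\ge1$ with the following property. Let $\bar B(z,R)$ be admissible and let $M\ge1$. For all large $N\in\mathcal N$ there is a non-empty set $\mathcal S$ of integers in $[M,N]$ such that $d(x_n,z)<R/2$ for $n\in\mathcal S$, and
\begin{equation}\label{frost}
\#\{n\in\mathcal S:x_n\in J\}\le C(\rho/R)^t\,\#\mathcal S
\end{equation}
for every ball $J$ of radius $\rho\ge\varphi(N)$.
\smallskip

To prove this, let $m=\mu(B(z,R/2))\gg R^h$, and take $\eta,r_0$ from Theorem~\ref{thm:nc}. Choose $0<r_1\le r_0/2$ so small that $r_1^{s-t}\le m$ and the sum of $r^\eta$ over dyadic $r\le2r_1$ is less than $m/4$. Let $\mathcal S$ consist of those $n\in[M,N]$ with $d(x_n,z)<R/2$ that Theorem~\ref{thm:nc} does not delete for any dyadic $r\in[\varphi(N),2r_1]$. By \eqref{ratner}, $\#\mathcal S\ge mN/2$ for large $N$.

If $\varphi(N)\le\rho\le r_1$, the left side of \eqref{frost} is at most $(2\rho)^sN\le4\rho^t\,\#\mathcal S$. If $r_1\le\rho\le R$, it is $O(\rho^hN)=O((\rho/R)^h\,\#\mathcal S)$ by \eqref{ratner} and \eqref{reg}. This holds for large $N$ uniformly in $J$, since by compactness it suffices to test finitely many slightly larger balls. For $\rho>R$ there is nothing to prove. The Claim follows.

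\smallskip
Suppose now that $\hdim E_\varphi(x)<t'$, and put $c_2=1/(6C)$. Then $E_\varphi(x)$ is covered by balls $J_l$ of radii $\rho_l>0$ with $\sum_l\rho_l^{t'}\le c_2$. Call an admissible ball $B$ of radius $R$ \emph{light} if
$$\sum_{J_l\cap B\ne\emptyset}\rho_l^{t'}\le c_2R^{t'}.$$
The ball $\bar B(x,1)$ is light.

Given a light ball $B$ and $M\ge1$, take a large $N\in\mathcal N$ and the set $\mathcal S$ of the Claim. Put $\delta=\varphi(N)$. For $n\in\mathcal S$, the ball $B_n=\bar B(x_n,\delta/2)$ lies in $B\cap B(x_n,\varphi(n))$. Choose $n\in\mathcal S$ uniformly at random. By \eqref{frost}, the probability that $B_n$ meets $J_l$ is at most $2C(\max\{\rho_l,\delta\}/R)^t$.

Every $J_l$ that meets $B$ has $\rho_l\le R$. So the probability that $B_n$ meets some $J_l$ with $\rho_l\ge\delta$ is at most $2Cc_2=1/3$. The sum of $\rho_l^{t'}$ over those $J_l$ with $\rho_l<\delta$ that meet $B_n$ has expectation at most
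$$2C(\delta/R)^tc_2R^{t'}\le\tfrac13c_2(\delta/2)^{t'},$$
if $N$ is large. By Markov's inequality, some $B_n$ is light.

Repeating this with $M\to\infty$, we obtain nested light balls whose radii tend to zero and whose common point lies in $E_\varphi(x)$. That point lies in some $J_l$, and lightness forces $\rho_l=0$. This is a contradiction. Hence $\hdim E_\varphi(x)\ge t'$, and $t'$ can be taken arbitrarily close to $\min\{1,D_\varphi(x)\}$.
\end{proof}

\section{Bounds for the dimension}\label{sec:bounds}

We now draw explicit consequences of Theorem~\ref{thm}. Put
$$\alpha_\varphi=\liminf_{n\to\infty}\frac{\log n}{-\log\varphi(n)},\qquad\beta_\varphi=\limsup_{n\to\infty}\frac{\log n}{-\log\varphi(n)}.$$
The first statement contains Corollary~\ref{cor:power}.

\begin{corollary}\label{C1}
If the orbit of $x$ is infinite, then
$$\min\{1,\alpha_\varphi\}\le\hdim E_\varphi(x)\le\beta_\varphi.$$
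\end{corollary}

\begin{proof}
The choice $q=N+1$ shows that $D_\varphi(x)\le\beta_\varphi$.

Suppose that $\Phi_s(N)\to0$ for some $0<s<\min\{1,\alpha_\varphi\}$, and let $q_N$ attain the minimum in $\Phi_s(N)$. Since $N\varphi(N)^s\to\infty$, we have $q_N=o(N)$. Since $s<1$, we have $\lfloor N/q_N\rfloor\|q_N\|_N=o(1/q_N)$, that is, $N\|q_N\|_N\to0$.

Choose $\iota$ so that $x$ is $0$-thick, and take $c$ from Lemma~\ref{lem:FW}. For large $N$ let $p_N\le q_N$ be the least $p\ge1$ with $N\|p\|_N\le c$. Lemma~\ref{lem:FW} with $T=N$ gives $\|p_N\|_N\le\frac32\|q_N\|_N$, so $N\|p_N\|_N\to0$. By (a) and (b), also $(N+1)\|p_N\|_{N+1}\to0$. Hence $p_{N+1}\le p_N$ for large $N$, and $p_N$ is eventually equal to some $p$. Then $d(x,u^px)\le\|p\|_N\to0$, so the orbit is finite. This contradiction shows that $D_\varphi(x)\ge\min\{1,\alpha_\varphi\}$.
\end{proof}

For the circle, the next bound is that of Liao and Rams \cite{LR}.

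\begin{corollary}\label{C2}
Let $w\ge1$, and suppose that $\|q\|_q\gg_\varepsilon q^{-w-\varepsilon}$ for every $\varepsilon>0$. Then
$$\hdim E_\varphi(x)\ge\min\Big\{1,\ \beta_\varphi,\ \frac{1+\beta_\varphi}{1+w}\Big\}.$$
\end{corollary}

\begin{proof}
Suppose that $\Phi_s(N)\to0$ and $s<\beta<\beta_\varphi$. For infinitely many $N$ we have $\varphi(N)\ge N^{-1/\beta}$ and $\Phi_s(N)\le1$. The minimizing $q$ then satisfies $q\le N^{s/\beta}\le N$ and
$$Nq^{-1-w-\varepsilon}\ll\lfloor N/q\rfloor\|q\|_N\le q^{-1/s}.$$
Thus $q^{\beta/s}\le N\ll q^{1+w+\varepsilon-1/s}$. Letting $N\to\infty$ forces $q\to\infty$, so $s\ge(1+\beta)/(1+w+\varepsilon)$. Now let $\varepsilon\to0$ and $\beta\to\beta_\varphi$.
\end{proof}

Finally, on compact semisimple quotients the dependence on the orbit disappears for all $\varphi$. This covers the horocycle map of any closed hyperbolic surface.

\begin{corollary}\label{C3}
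Let $G$ be semisimple, let $X$ be compact, and let $u=\exp Y$, where $Y\ne0$ and $\operatorname{ad}Y$ is nilpotent. Then for every $x$ and every $\varphi$,
$$\min\{1,\hdim E_\varphi(x)\}=\min\{1,\beta_\varphi\}.$$
\end{corollary}

\begin{proof}
We show that, for a small $c_3>0$, we have $\|q\|_N\ge c_3$ whenever $1\le q\le c_3N$. Otherwise $u^qx=\exp(v)x$ with $|v|_N\ll c_3$.

By the Jacobson--Morozov theorem there is an $\mathfrak{sl}_2$-triple containing $Y$ whose semisimple element $Y_0$ satisfies $[Y_0,Y]=2Y$. Let $\fg_j$ be the $j$-eigenspace of $\operatorname{ad}Y_0$, and let $v^{(j)}$ be the component of $v$ in $\fg_j$. For $j<0$ the map $(\operatorname{ad}Y)^{|j|}$ is injective on $\fg_j$. So the coefficient of $t^{|j|}$ in $A^tv$ shows that $|v^{(j)}|\ll N^{-|j|}|v|_N$.

The element $a=\exp(-\frac12(\log N)Y_0)$ acts on $\fg_j$ by $N^{-j/2}$. Hence $\Ad(a)v$ and $\Ad(a)(qY)=(q/N)Y$ both have norm $O(c_3)$. Their exponentials send $ax$ to the same point. Since $X$ is compact, they are equal if $c_3$ is small. Then $v=qY$, contrary to $|v|\ll c_3$.

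It follows that $\Phi_s(N)\ge\min\{c_3^s,\,c_3N\varphi(N)^s\}$. Therefore $D_\varphi(x)=\beta_\varphi$, and Theorem~\ref{thm} applies.
\end{proof}

\end{document}
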